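# Lifetime of the paired Mott insulator and persistence of the Mott transition under three-body losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study repulsive three-component lattice fermions with three-body losses, starting from the full Lindblad equation. Our bounds are rigorous and independent of the system size. They involve a single rate $\Gamma=\gamma t^2/[(2U'+V)^2+\gamma^2/4]$, where $\gamma$ is the on-site loss rate, $t$ the hopping scale, $U'$ the stronger two-body repulsion, and $V$ the three-body repulsion. For strong losses, we prove that the equilibrium properties of the model without triple occupancy survive for all times $\tau\ll1/\Gamma$. This holds at every coupling and temperature, including the region of the Mott transition. At positive temperature the time scale is optimal. Deep in the paramagnetic paired Mott insulator we treat losses of any strength. Each color loses $\Gamma\tau/4$ atoms per site to leading order, up to an explicit factor when the losses are weak. Losses therefore have little influence on the transition when they are weak or strong, whereas at intermediate strength they act as fast as superexchange.

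## 1. Introduction

Ultracold $^6$Li provides a Fermi gas with three internal states, or colors [1, 2]. In an optical lattice with color-dependent repulsions, dynamical mean-field calculations predict a paired Mott insulator (PMI) at $3/2$ atoms per site. In this state each site holds either a pair of colors 1 and 2 or one atom of color 3 [3, 4]. Three colors on one site can recombine and leave the trap. Second-order perturbation theory shows that fast losses suppress themselves, with a Lorentzian effective rate [5]. For this reason, strong three-body losses are usually modeled by forbidding triple occupancy [6–9].

Suga and Inaba [10] applied this idea to the PMI. They added a real three-body repulsion to the Hubbard model and found, within a self-energy functional approximation, that the Mott transition survives. They inferred that losses have little influence on it. Their Hamiltonian conserves the atom number, so the calculation cannot tell for how long this inference is valid.

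The rigorous results known to us do not settle this question. Gong *et al.* [11] bounded the error of constrained dynamics. For isolated $d$-dimensional lattices their bound grows as $\tau^{d+1}$. Their bound for open systems does not apply to dissipative lattices, a case they leave open. Exact results for lossy Hubbard models include the decay of a single spin flip under two-body losses [12] and the dark states of the SU(3) gas under three-body losses [13]. Neither describes the decay of an equilibrium state at finite density.

In this paper, we prove the inference of [10] for the actual lossy dynamics and determine its range of validity. The controlling rate is

$$\Gamma=\frac{\gamma t^2}{(2U'+V)^2+\gamma^2/4}. \tag{1}$$

Theorem 1 bounds the loss for all states, couplings and times. Theorem 2 gives two-sided bounds on the decay of the PMI, uniformly in $V$ and $\gamma$. Theorem 3 shows that, for strong losses, site-averaged local observables keep the equilibrium values of the constrained model for all $\tau\ll1/\Gamma$, and that this range cannot be extended in general. We assume neither a spectral gap nor thermalization.

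## 2. Model and method

We consider $N$ sites and the Hamiltonian

$$H=K+\sum_i h_i,\qquad K=-\sum_{i,j,\alpha}t_{ij}a^\dagger_{i\alpha}a_{j\alpha},\qquad h_i=Un_{i1}n_{i2}+U'(n_{i1}+n_{i2})n_{i3}+VT_i, \tag{2}$$

where $T_i=n_{i1}n_{i2}n_{i3}$, $0\le U<U'$ and $V\ge0$. The hopping matrix is any nonzero Hermitian matrix with $t_{ii}=0$. We denote its norm by $D$, and set $t_i^2=\sum_j|t_{ij}|^2\le D^2$ and $t^2=N^{-1}\sum_it_i^2$. This covers lattices of any dimension. It also covers the semicircular density of states used in [10], which arises with $D\to2t$ for all-to-all amplitudes $\pm t/\sqrt N$ of random sign.

The state obeys

$$\frac{d\rho}{d\tau}=\mathcal L\rho=-i[H,\rho]+\gamma\sum_i\Big(L_i\rho L_i^\dagger-\tfrac12\{T_i,\rho\}\Big),\qquad L_i=a_{i1}a_{i2}a_{i3}, \tag{3}$$

with $\gamma>0$. We use the parameters

$$R=U/U',\qquad \Delta=U'-U,\qquad W=2U'+V,\qquad \zeta=W+i\gamma/2,\qquad s=\Gamma\tau=\gamma t^2\tau/|\zeta|^2 .$$

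For families of operators $O_i$ and $O_i'$, we write

$$\langle O\rangle=\frac1N\sum_i{\rm Tr}\,\rho O_i,\qquad \|O\|_\rho=\langle O^\dagger O\rangle^{1/2},\qquad (O,O')=\gamma\int_0^\tau\langle O^\dagger O'\rangle\,d\tau' .$$

Let $E$ and $S$ be the energy and the von Neumann entropy per site, and let $T_{\rm occ}=\langle T\rangle$. Brackets denote increments, as in $[E]=E(\tau)-E(0)$. The number of atoms lost per site and per color is $\ell=(T,T)$.

Let $\Pi_i^{12}$, $\Pi_i^3$ and $\Pi_i^0$ project site $i$ onto the pair, the single color-3 atom, and the empty state. We call the six states in the range of $F_i=1-\Pi_i^{12}-\Pi_i^3$ defects. Their density is $\delta=\langle F\rangle$.

Two elementary bounds are used throughout. If each $o_j$ is odd in the fermion operators and acts on site $j$ only, then $B_i=\sum_jt_{ij}o_j$ satisfies

$$\|B_i\|^2\le\|\{B_i,B_i^\dagger\}\|\le t_i^2\max_j\|\{o_j,o_j^\dagger\}\|, \tag{4}$$

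$$\|B\|_\rho\le D\|o\|_\rho . \tag{5}$$

The second follows by applying the hopping matrix to the Hilbert–Schmidt vectors $o_j\rho^{1/2}$. Both also hold with $\bar t_{ij}$ in place of $t_{ij}$.

Let $K_i$ be the part of $K$ that involves site $i$. Then $K=\frac12\sum_iK_i$ and $\|K_i\|\le3t_i$. One hop cannot turn a pair into a color-3 atom, so $K_i=F_iK_i+(1-F_i)K_iF_i$. The Cauchy–Schwarz inequality gives

$$|{\rm Tr}\,\rho K|/N\le3t\sqrt\delta . \tag{6}$$

The operator that creates a triply occupied site is

$$A_i=T_iK_i=-\sum_\alpha e_{i\alpha}b_{i\alpha},\qquad e_{i\alpha}=T_ia^\dagger_{i\alpha},\qquad b_{i\alpha}=\sum_jt_{ij}a_{j\alpha}.$$

Since $e_{i\alpha}e_{i\beta}^\dagger=\delta_{\alpha\beta}T_i$, we have

$$A_iT_i=0,\qquad A_iA_i^\dagger=T_i\sum_\alpha b_{i\alpha}b_{i\alpha}^\dagger\le3t_i^2T_i . \tag{7}$$

The adjoint dissipator at site $i$ annihilates even operators supported elsewhere. Its jump term annihilates operators that are odd at site $i$. Hence it maps $T_i$ to $-\gamma T_i$, $h_i$ to $-\gamma(W+U)T_i$, and $K$ to $-\frac\gamma2(A_i+A_i^\dagger)$. Also $i[H,T_i]=i(A_i^\dagger-A_i)$. With $\chi=(T,A)=\gamma\int_0^\tau\langle A\rangle d\tau'$, we obtain the exact balance laws

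$$[E]=-(W+U)\ell-{\rm Re}\,\chi,\qquad \frac\gamma2[T_{\rm occ}]=-\frac\gamma2\ell+{\rm Im}\,\chi . \tag{8}$$

We now separate the loss into a part due to virtual triples and a part due to real ones:

$$\ell_{\rm v}=(A,A)/|\zeta|^2,\qquad \ell_{\rm r}=(X,X),\qquad X_i=T_i+A_i/\bar\zeta .$$

The form of $X_i$ is suggested by the first-order Schrieffer–Wolff transformation [14], but we make no expansion. Both parts are nonnegative and nondecreasing in $\tau$.

**Lemma 1.** *Let $\bar\delta=\max_{\tau'\le\tau}\delta(\tau')$. There is a complex number $\varepsilon$ such that*

$$|\ell-\ell_{\rm v}-\ell_{\rm r}|\le2|\varepsilon|/|\zeta|, \tag{9}$$

$$[E]+\frac{i\gamma}2[T_{\rm occ}]+U\ell+\zeta\,\ell_{\rm r}=\varepsilon, \tag{10}$$

$$|\varepsilon|\le14\frac Dt\Big(D+U'\sqrt{\bar\delta}\Big)\sqrt{s\ell}+6D\ell+12\Gamma+\gamma T_{\rm occ}(0). \tag{11}$$

*Proof.* Let $A_i'=-\sum_{\alpha,j}t_{ij}e_{i\alpha}a_{j\alpha}T_j$ be the part of $A_i$ that moves an existing triple. By (5), $\|A'\|_\rho\le3D\sqrt{T_{\rm occ}}$. We claim that

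$$\mathcal L^\dagger A_i=i\zeta A_i+iA_i^\dagger A_i-i\bar\zeta A_i'+iY_i,\qquad Y_i=T_iY_i,\qquad\|Y\|_\rho\le7D(D+U'\sqrt\delta). \tag{12}$$

The hopping contributes

$$[K,A_i]=A_i^\dagger A_i-A_iK_i-\sum_\alpha e_{i\alpha}[K-K_i,b_{i\alpha}].$$

The last commutator is a combination of annihilation operators away from $i$, of norm at most $D^2$. We include the last two terms in $Y_i$. As in (7), their total norm is at most $4\sqrt3D^2<7D^2$.

Next consider the on-site part of $\mathcal L^\dagger$. It multiplies $A_i'$ by $-\gamma=i\zeta-i\bar\zeta$. It maps $e_{i\alpha}a_{j\alpha}(1-T_j)$ to $ie_{i\alpha}(\zeta+u_{j\alpha})a_{j\alpha}(1-T_j)$, where

$$u_{j1}=-\Delta-Un_{j2}-U'n_{j3},\qquad u_{j2}=-\Delta-Un_{j1}-U'n_{j3},\qquad u_{j3}=-U'(n_{j1}+n_{j2}).$$

The terms containing $u_{j\alpha}$ form the rest of $Y_i$. In them, at most one other color is present at $j$.

For $\alpha=1,2$ we have $|u_{j\alpha}|\le2U'$ and $e_{i\alpha}=e_{i\alpha}F_i$. Anticommuting $e_{i\alpha}$ to the right and using (4), each color contributes at most $2U'D\sqrt\delta$ to $\|Y\|_\rho$. For $\alpha=3$, the operator at $j$ has norm at most $U'$ and vanishes unless $j$ is a defect. By (5), it contributes at most $U'D\sqrt\delta$. This proves (12).

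Integrating (12) gives

$$\zeta\chi+|\zeta|^2\ell_{\rm v}=\bar\zeta\varepsilon,\qquad\text{where}\qquad \bar\zeta\varepsilon:=-(T,Y)+\bar\zeta\,(T,A')-i\gamma[\langle A\rangle].$$

Expanding $(X,X)$, we find

$$\ell_{\rm r}=\ell+\ell_{\rm v}+2{\rm Re}(\zeta\chi)/|\zeta|^2=\ell-\ell_{\rm v}+2{\rm Re}(\varepsilon/\zeta),$$

which implies (9). By (8), the first three terms of (10) sum to $-\zeta\ell-\bar\chi$. Inserting $\bar\chi=-\zeta\ell_{\rm v}+\zeta\bar\varepsilon/\bar\zeta$ gives (10).

By (7), $\gamma|\langle A\rangle|/|\zeta|\le\sqrt3\,\gamma t\sqrt{T_{\rm occ}}/|\zeta|\le3\Gamma+\gamma T_{\rm occ}/4$. The Cauchy–Schwarz inequality therefore yields

$$|\varepsilon|\le7\frac Dt\Big(D+U'\sqrt{\bar\delta}\Big)\sqrt{s\ell}+3D\ell+6\Gamma+\frac\gamma4\big(T_{\rm occ}(0)+T_{\rm occ}(\tau)\big).$$

The imaginary part of (10) gives $\gamma T_{\rm occ}(\tau)/4\le\gamma T_{\rm occ}(0)/4+|\varepsilon|/2$, and (11) follows. ∎

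In particular $[E]\le|\varepsilon|$, so the heating per lost atom stays bounded however large $\gamma$ and $V$ are.

We also need to control the entropy. The standard bound on the entropy rate [15] allows $S$ to decrease at a rate of order $\gamma$. The next lemma replaces $\gamma$ by $\Gamma$, apart from a term due to real triples.

**Lemma 2.** *If $|\zeta|\ge D$, then*

$$S(\tau)\ge S(0)-14s-4\ell_{\rm r}\ln(|\zeta|/t). \tag{13}$$

*Proof.* By continuity we may take $\rho(0)$, and hence $\rho(\tau)$, of full rank. In an eigenbasis of $\rho$ with eigenvalues $p_m$,

$$-\frac{dS}{d\tau}=\frac\gamma N\sum_{i,m,n}p_m|(L_i)_{nm}|^2\ln\frac{p_n}{p_m}\le\frac\gamma N\sum_{i,m,n}p_m|(L_i)_{nm}|^2\ln\Big(1+\frac{p_n}{p_m}\Big).$$

Since $L_i=L_iX_i-L_iA_i/\bar\zeta$, we have

$$|(L_i)_{nm}|^2\le2|(L_iX_i)_{nm}|^2+2|(L_iA_i)_{nm}|^2/|\zeta|^2 .$$

For the second term we use $\ln(1+x)\le x$ and (7), which gives at most $6\Gamma$. For the first we use $\ln(1+x)\le\ln(1/\nu)+\nu x$ with $\nu=t^2/|\zeta|^2\le1$. Since $\|X_i\|^2\le1+3t_i^2/|\zeta|^2\le4$, this gives at most $4\gamma\langle X^\dagger X\rangle\ln(|\zeta|/t)+8\Gamma$. Integration yields (13). ∎

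## 3. Results

We begin with a bound that has no small parameter. Write $H_\mu=H-\sum_{i,\alpha}\mu_\alpha n_{i\alpha}$.

**Theorem 1.** *Choose any real $\mu_\alpha$ with $w:=W+U-\sum_\alpha\mu_\alpha\ge0$. Let $e_0$ be the initial energy per site of $H_\mu$, measured from its ground state. Then, for every initial state and all $\tau\ge0$,*

$$\ell\le\frac{3\gamma t^2\tau+2we_0+\gamma^2T_{\rm occ}(0)/2}{w^2+\gamma^2/4}. \tag{14}$$

*Proof.* The energy per site of $H_\mu$ can fall by at most $e_0$. Thus (8) gives

$$w\ell\le e_0-{\rm Re}\,\chi,\qquad \frac\gamma2\ell\le\frac\gamma2T_{\rm occ}(0)+{\rm Im}\,\chi .$$

Add these with weights $w$ and $\gamma/2$, and put $\Omega^2=w^2+\gamma^2/4$. Then

$$\Omega^2\ell\le we_0+\gamma^2T_{\rm occ}(0)/4+\Omega|\chi| .$$

By (7), $|\chi|^2\le3\gamma t^2\tau\,\ell$. Hence $\Omega|\chi|\le(\Omega^2\ell+3\gamma t^2\tau)/2$, which proves (14). ∎

Next, we consider the PMI at strong coupling, with losses of arbitrary strength. In the following theorem and its proof, $C$ denotes constants that depend only on $R$ and $D/t$.

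**Theorem 2.** *Let $D\le\Delta$ and $(t/\Delta)^2\le\eta\le s\le1$. Suppose that $\delta(0)\le\eta$ and $T_{\rm occ}(0)\le\eta\Delta/|\zeta|$.*

*(i) We have $\ell\le Cs$ and $\bar\delta\le Cs$.*

*(ii) Suppose also that the initial state is paramagnetic, in the sense that $S(0)\ge\ln2-\eta$. Put*

$$\xi=\sqrt{\eta/s}+\sqrt{s\ln(e\Delta/t)},\qquad\kappa=\Big(1-\frac{2UW}{|\zeta|^2}\Big)^{-1}\le\frac1{1-R}.$$

*Then*

$$1-C\xi\ \le\ \frac{\ell}{\Gamma\tau/4}\ \le\ \min\Big\{\kappa+C\xi,\ \ 1+C\Big(1+\frac\Delta\gamma\Big)\xi\Big\}. \tag{15}$$

*Proof.* For $U\le m\le U'$, take $\mu_1=\mu_2=m$ and $\mu_3=2m-U$. Let $G_m$ be the energy per site of $H_\mu$ plus the constant $\mu_3$. The corresponding on-site energies are all nonnegative:

| colors present | 12 or 3 | none | 1 or 2 | 13 or 23 | 123 |
|---|---|---|---|---|---|
| energy | $0$ | $2m-U$ | $m-U$ | $U'-m$ | $W+U-2m$ |

The hypotheses and (6) give $G_m(0)\le C\Delta\eta$. Moreover, $[G_m]=[E]+(4m-U)\ell$.

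*Step 1: proof of (i).* Take $m=U+\Delta/4$. By (6), every state satisfies

$$G_m\ge\Delta\delta/4-3t\sqrt\delta\ge\Delta\delta/8-18t^2/\Delta . \tag{16}$$

Theorem 1 therefore applies with $e_0\le C\Delta\eta$ and $w=\Delta+V\ge(1-R)W/2$. It gives $\ell\le Cs$.

Since $|\zeta|\ge2\Delta$, we have $\Gamma\le t^2/\Delta\le\Delta\eta$. Also $\gamma T_{\rm occ}(0)\le2\Delta\eta$. Using only $\bar\delta\le1$ in (11), we get $|\varepsilon|\le C\Delta s$ at all times up to $\tau$. At these times $[E]\le|\varepsilon|$ gives $G_m\le C\Delta s$, and (16) gives $\bar\delta\le Cs$.

*Step 2: real triples.* We may assume $\xi\le1$, since otherwise (15) follows from (i). Inserting (i) and $D\le C\Delta\sqrt\eta$ into (11) gives

$$|\varepsilon|\le C\Delta(s^{3/2}+\eta)\le C\Delta s\xi .$$

Now take $m=U$. By (6),

$$[E]+3U\ell=[G_U]\ge-3t\sqrt{\bar\delta}-C\Delta\eta\ge-C\Delta s\xi .$$

Multiplying (10) by $\bar\zeta$ and taking the real part yields

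$$|\zeta|^2\ell_{\rm r}={\rm Re}(\bar\zeta\varepsilon)-W([E]+U\ell)-\gamma^2[T_{\rm occ}]/4 .$$

Therefore

$$\ell_{\rm r}\le\frac{2UW}{|\zeta|^2}\ell+C\frac\Delta{|\zeta|}s\xi\le C\frac{\Delta}{|\zeta|}s . \tag{17}$$

The imaginary part of (10) gives a second bound,

$$\ell_{\rm r}\le T_{\rm occ}(0)+2|\varepsilon|/\gamma\le C(1+\Delta/\gamma)s\xi .$$

By (9), $|\ell-\ell_{\rm v}-\ell_{\rm r}|\le Cs\xi$. Together with $\ell_{\rm r}\ge0$, these estimates reduce (15) to the claim $|\ell_{\rm v}-s/4|\le Cs\xi$. It suffices to prove

$$|\langle A^\dagger A\rangle-t^2/4|\le Ct^2\xi\qquad\text{at all times up to }\tau. \tag{18}$$

*Step 3: reduction to occupation probabilities.* Let $B_i=\sum_jt_{ij}a_{j3}\Pi_j^3$ and $A_i^0=-e_{i3}B_i$. Every term of $A_i-A_i^0$ requires a defect at $i$ or at $j$. As in Lemma 1, (4) and (5) give $\|A-A^0\|_\rho\le3D\sqrt\delta$. The anticommutation relations give

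$$A_i^{0\dagger}A_i^0=\Pi_i^{12}\Big(\sum_j|t_{ij}|^2(\Pi_j^3+\Pi_j^0)-B_iB_i^\dagger\Big).$$

The terms containing $\Pi_j^0$ have average at most $D^2\delta$. So does the term containing $B_iB_i^\dagger$, by (5), because each term of $B_i^\dagger$ requires an empty site. Hence

$$|\langle A^\dagger A\rangle-I|\le Ct^2\sqrt\delta,\qquad I=\frac1N\sum_{i,j}|t_{ij}|^2\,{\rm Tr}\,\rho\,\Pi_i^{12}\Pi_j^3 . \tag{19}$$

*Step 4: pairs and color-3 atoms stay mixed.* Since $|\zeta|\ge\Delta\ge t$, we have $(\Delta/|\zeta|)\ln(|\zeta|/t)\le\ln(e\Delta/t)$. Lemma 2 and (17) then give $S\ge\ln2-C\xi^2$ at all times up to $\tau$.

Let $p$ be the joint distribution of all occupation numbers at such a time. Its Shannon entropy is at least $NS$. Let $\pi$ be the one-site distribution with weight $s/12$ on each defect and $(1-s/2)/2$ on each of the other two states. Using $s\ge(t/\Delta)^2$, the relative entropy $\mathcal D$ satisfies

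$$N^{-1}\mathcal D(p\|\pi^{\otimes N})\le\ln2-S+s+\delta\ln(12/s)\le C\xi^2 .$$

We pass to pairs of sites by the argument behind Shearer's inequality [16]. Order the sites. Let $d_i$ be the mean relative entropy, with respect to $\pi$, of site $i$ conditioned on all earlier sites. The chain rule gives $\sum_id_i=\mathcal D(p\|\pi^{\otimes N})$. Convexity gives $\mathcal D(p_{ij}\|\pi^{\otimes2})\le d_i+d_j$ for each two-site marginal. By the Pinsker and Cauchy–Schwarz inequalities,

$$\Big|I-\frac{t^2}4\Big(1-\frac s2\Big)^2\Big|\le\frac1N\sum_{i,j}|t_{ij}|^2\sqrt{\frac{d_i+d_j}2}\le tD\Big(\frac1N\sum_id_i\Big)^{1/2}\le Ct^2\xi .$$

With (19), this proves (18). ∎

The uniform mixture of all defect-free configurations satisfies the hypotheses of Theorem 2 with $\eta=(t/\Delta)^2$.

The equilibrium paramagnetic PMI also satisfies them. Let $\mathcal P=\prod_i(1-T_i)$. Consider the Gibbs state of $\mathcal PH_\mu\mathcal P$ on the range of $\mathcal P$, at temperature $0<\theta\le\Delta$ and with $m=(U+U')/2$. Comparison with the uniform mixture, together with (6), gives

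$$\Delta\delta/4-9t^2/\Delta\le G_m\le\theta(S-\ln2).$$

With $h_2$ the binary entropy, subadditivity gives

$$S-\ln2\le h_2(\delta)+\delta\ln3\le\Delta\delta/(8\theta)+3e^{-\Delta/8\theta}.$$

The hypotheses thus hold with $\eta=72t^2/(\Delta\theta)+24e^{-\Delta/8\theta}$, which is small for $t^2/\Delta\ll\theta\ll\Delta$.

In the window $\eta\ll\Gamma\tau\ll1/\ln(e\Delta/t)$, (15) gives $\ell\simeq\Gamma\tau/4$ whenever $\gamma\gtrsim\Delta$ or $U\ll W$. In all other cases it determines the loss within the factor $1/(1-R)$. This factor is $10/9$ for the value $R=0.1$ used in [10].

The lost atoms do dope the insulator. The average of $2-n_{i1}-n_{i2}-2n_{i3}$ increases by $4\ell$, and this operator lies between $-2F_i$ and $2F_i$. Hence $\delta(\tau)\ge2\ell-\delta(0)$.

We now turn to very strong losses or very strong three-body repulsion, with no restriction on $U'/t$. We set $t=1$ and fix arbitrary $\mu_\alpha$ and $\theta\ge0$. The observables $O_i$ may be of either of two kinds:

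- Even Hermitian operators of norm at most one, each supported on at most $k$ sites, with each site in at most $k$ supports. The double occupations $n_{i\alpha}n_{i\beta}$ are examples.
- The operators $A_i^\dagger A_i$.

Let $f(\lambda)$ be the equilibrium free energy per site of $\mathcal P(H_\mu+\lambda\sum_iO_i)\mathcal P$ on the range of $\mathcal P$. For $\theta=0$ it is the ground-state energy per site. It does not depend on $V$ or $\gamma$. From here on, the constants $C,c>0$ may depend on $U,U',\mu_\alpha,\theta,D,k$, but not on $N,V,\gamma,\tau$.

**Theorem 3.** *Let $\rho(0)$ have no triple occupancy, and let its free energy per site for $H_\mu$ be $f(0)+\varphi$, so that $\varphi=0$ in equilibrium. Assume $|\zeta|\ge D$ and $\Gamma\tau\le1$, and put*

$$\sigma=\varphi+\Gamma\tau+|\zeta|^{-1/2}.$$

*(i) At time $\tau$ we have $T_{\rm occ}\le C/|\zeta|$ and, for every $0<\lambda\le1$,*

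$$\frac{f(\lambda)-f(0)-C\sigma}\lambda\le\langle O\rangle\le\frac{f(0)-f(-\lambda)+C\sigma}\lambda . \tag{20}$$

*(ii) The loss satisfies $\big|\ell-\Gamma\int_0^\tau\langle A^\dagger A\rangle\,d\tau'\big|\le C/|\zeta|$.*

*(iii) Suppose that $\theta>0$ and that the hopping is uniform on the bonds of a lattice with coordination number $z$. Then $\ell\ge c\,\Gamma\tau-C/|\zeta|$ whenever $\sigma\le c$. Here the constants may also depend on $z$.*

*Proof. Step 1: energy and entropy.* Since $T_{\rm occ}(0)=0$, we have $E(0)\le U'+3/2$. Every state satisfies $E\ge VT_{\rm occ}-3/2$. Theorem 1 with vanishing chemical potentials, followed by (11), gives

$$\ell\le3s+C/|\zeta|,\qquad[E]\le|\varepsilon|\le C(s+1/|\zeta|).$$

The real part of (10) now bounds $VT_{\rm occ}(\tau)+W\ell_{\rm r}$ by a constant. The imaginary part does the same for $\gamma(T_{\rm occ}(\tau)+\ell_{\rm r})$. Hence

$$T_{\rm occ}(\tau)+\ell_{\rm r}\le C/|\zeta| . \tag{21}$$

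With (9), this proves (ii). Lemma 2 gives $S(\tau)\ge S(0)-C\sigma$.

*Step 2: return to the constrained space.* Let $\Phi$ be the channel that empties every triply occupied site. It is the product of the one-site channels with Kraus operators $1-T_i$ and $L_i$. The state $\hat\rho=\Phi\rho(\tau)$ is supported in the range of $\mathcal P$. We compare it with $\rho(\tau)$.

The channel does not increase $\langle h\rangle$, and it lowers each color density by $T_{\rm occ}$. In $K$, its adjoint replaces $a_{j\alpha}$ by $a_{j\alpha}(1-T_j)$. By (5), this changes the kinetic energy per site by at most $6D\sqrt{T_{\rm occ}}$.

The Kraus operators of $\Phi$ are labeled by the set of triply occupied sites. In the associated dilation, the entropy of the environment is at most the Shannon entropy of this set, hence at most $Nh_2(T_{\rm occ})$. By subadditivity, the entropy per site of the system falls by at most $h_2(T_{\rm occ})\le2\sqrt{T_{\rm occ}}$.

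Combined with Step 1, these estimates show that the free energy per site of $\hat\rho$ is at most $f(0)+C\sigma$.

The channel also changes $\langle O\rangle$ by at most $C\sqrt{T_{\rm occ}}$. For observables of the first kind, $O_i$ and $\Phi^\dagger O_i$ have the same compression to states with no triple on their support. The change is therefore at most $4\sqrt{kT_{\rm occ}}$. For the second kind, expanding $A_i^\dagger A_i=\sum_{\alpha\beta}e^\dagger_{i\alpha}e_{i\beta}b^\dagger_{i\alpha}b_{i\beta}$ gives

$$\Phi^\dagger(A_i^\dagger A_i)=(A_i-A_i')^\dagger(A_i-A_i'),$$

and we use $\|A'\|_\rho\le3D\sqrt{T_{\rm occ}}$.

The variational principle with trial state $\hat\rho$ now gives

$$f(\pm\lambda)\le f(0)+C\sigma\pm\lambda\langle O\rangle ,$$

which is (20).

*Step 3: optimality.* Take $O_i=A_i^\dagger A_i$, and let $\omega$ be the Gibbs state defining $f(1)$. Fix a site $i$, and consider the cluster formed by $i$ and its $z$ neighbors. One of the $7^{z+1}$ triple-free configurations of this cluster has probability at least $p_0=7^{-z-1}$ in $\omega$.

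Consider the configuration with a pair at $i$, a color-3 atom on one neighbor, and the other neighbors empty. It gives $O_i$ the expectation $1/z$. So the compression of $O_i$ to triple-free cluster states has an eigenvector $v$ with eigenvalue at least $1/z$.

Choose a cluster unitary $u$ that preserves the constraint and maps the most probable configuration to $v$. It commutes with all terms of the Hamiltonian that are disjoint from the cluster, so it changes the energy by at most $C$. It does not change the entropy. Thus $\mathcal D(u\omega u^\dagger\|\omega)\le C/\theta$.

Let $p_v$ be the probability of $v$ in $\omega$. Its probability in $u\omega u^\dagger$ is at least $p_0$. Monotonicity of the relative entropy under this two-outcome measurement gives

$$p_0\ln(1/p_v)-\ln2\le C/\theta .$$

Hence ${\rm Tr}\,\omega O_i\ge p_v/z\ge c'>0$ for every $i$. By concavity, $f(1)-f(0)\ge f'(1)\ge c'$. For small $\sigma$, (20) with $\lambda=1$ gives $\langle A^\dagger A\rangle\ge c'/2$ at all times up to $\tau$. Now (iii) follows from (ii). ∎

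The usual convexity argument for thermodynamic limits [17] turns (20) into a statement about the phase diagram.

**Corollary.** *Consider any sequence with bounded $D$ along which $N\to\infty$, $|\zeta|\to\infty$, $\varphi\to0$ and $\Gamma\tau\to0$, at arbitrary relative speeds. Suppose that $f$ converges pointwise to $f_\infty$. Then every limit point of $\langle O\rangle$ lies between the one-sided derivatives of $f_\infty$ at $0$. If $f_\infty$ is differentiable there, $\langle O\rangle$ converges to its equilibrium value in the constrained model.*

*Proof.* Take the limit in (20) at fixed $\lambda$, and then let $\lambda\downarrow0$. ∎

For fixed $V$ and $\gamma\to\infty$, the admissible times are all $\tau=o(\gamma/t^2)$. In the setting of Theorem 3(iii), the density has left its equilibrium value by a fixed amount once $\Gamma\tau$ equals a small constant. The condition $\Gamma\tau\to0$ is then necessary as well as sufficient.

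Weak losses at fixed $V$ are simpler. Equation (8) gives $|[E]|+\ell\le C\gamma\tau$, and the first display in the proof of Lemma 2 gives $[S]\ge-\gamma\tau$. Hence (20) holds for the unconstrained model with $\sigma=\varphi+\gamma\tau$, where $C$ now depends on $V$. In this regime $\Gamma$ is proportional to $\gamma$, so the condition is again $\Gamma\tau\ll1$.

## 4. Discussion and conclusion

We have shown that, for the equilibrium values of site-averaged local observables, strong three-body losses act as a hard constraint for all times $\tau\ll1/\Gamma$. These observables include the double occupations used in [10] to identify the PMI transition. Any jump or kink of these quantities in the constrained model therefore appears at the same coupling in the strong-loss limit of the lossy gas. This establishes the conclusion of [10] for the Lindblad dynamics, in any dimension and without a local approximation, and supplies its optimal time scale.

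The analogy between loss and repulsion fails at intermediate strength. Increasing $V$ always lowers $\Gamma$. As a function of $\gamma$, however, $\Gamma$ has the maximum $t^2/W$ at $\gamma=2W$. For $V=0$ this is $t^2/(2U')$, which is of the order of the superexchange energy. By Theorem 2, the paramagnetic PMI does lose atoms at a rate of this order.

Several questions remain open. We have not proved that the constrained model has a Mott transition, nor located it. Theorem 3 transfers whatever equilibrium phase diagram that model has. It does not address spectral quantities such as the quasiparticle weight. We also have not determined whether the factor $\kappa$ in (15) can be removed for very weak losses.

For an experiment with $^6$Li, Theorem 2 gives an initial decay time $2/\Gamma$ for the half-filled paramagnetic PMI, up to the factor $\kappa$. Observing superexchange physics requires $\Gamma\ll t^2/\Delta$. When $V=0$ and $R$ is fixed, this condition is met both for $\gamma\ll U'$ and for $\gamma\gg U'$.
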